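\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=0.9in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{{\rm h}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[One derivative of the pressure]{A scaling invariant regularity criterion via one derivative of the pressure for 3D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a strong solution of the 3D incompressible Navier-Stokes equations cannot blow up as long as $\p_3p\in L^\beta_t(L^q_x)$, where $\frac2\beta+\frac3q=3$ and $\frac65\le q\le2$. This condition is scaling invariant. We also show that at a singular time the corresponding integral diverges at the self-similar rate, up to a power of a double logarithm. The proof uses that the third component of the velocity obeys much better estimates than the horizontal ones. This gain passes to the whole field through the divergence free condition and the vertical vorticity.
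\end{abstract}
\maketitle

\section{Introduction}
We study the possible singularities of the incompressible Navier-Stokes equations
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\p_tu+u\cdot\na u-\Delta u+\na p=0,\qquad (t,x)\in\R^+\times\R^3,\\
&\dive u=0,\qquad u|_{t=0}=u_0,
\end{aligned}\right.
\end{equation}
where $u=(u^\h,u^3)$ is the velocity and $p=\sum_{i,j}(-\Delta)^{-1}\p_i\p_j(u^iu^j)$ is the pressure.

For divergence free $u_0\in H^1(\R^3)$, Leray \cite{Leray} constructed a unique maximal strong solution on an interval $[0,T^*)$. Throughout the paper $u$ denotes this solution. For $t>0$ it is continuous with values in every Sobolev space $H^m$, and its $L^2$ norm does not increase. If $T^*<\infty$, then $\|u(t)\|_{L^\infty}\to\infty$ as $t\uparrow T^*$.

The system is invariant under
\begin{equation}\label{scaling}
u\mapsto\lambda u(\lambda^2t,\lambda x),\qquad p\mapsto\lambda^2p(\lambda^2t,\lambda x),
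\end{equation}
and the natural regularity criteria share this invariance. For the velocity, one has the Ladyzhenskaya-Prodi-Serrin condition $u\in L^\sigma_t(L^s_x)$ with $\frac2\sigma+\frac3s=1$. For the pressure, one has the condition $\na p\in L^\beta_t(L^q_x)$ with
\begin{equation}\label{line}
\frac2\beta+\frac3q=3,
\end{equation}
see Berselli and Galdi \cite{BG}, Zhou \cite{Zhou} and Struwe \cite{Struwe}.

The problem considered here is whether $\na p$ can be replaced by the single derivative $\p_3p$. In various ranges of $q$, Kukavica and Ziane \cite{KZ} obtained regularity for $\frac2\beta+\frac3q\le\frac{11}4$, Cao and Titi \cite{CT} for $\frac2\beta+\frac3q<\frac{20}7$, and Zhou and Pokorn\'y \cite{ZP} for $\frac2\beta+\frac3q\le\frac{29}{10}$. The usual route combines a criterion on $u^3$ with the equation
\begin{equation}\label{third}
\p_tu^3+u\cdot\na u^3-\Delta u^3=-\p_3p.
\end{equation}
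Scaling invariant criteria on $u^3$ are known in Sobolev and Besov spaces of positive regularity \cite{CZ,HLLZ,LZ}; see also the recent work \cite{GXZ}. Such norms do not follow directly from \eqref{third}, because the drift is not controlled. In Lebesgue spaces, Chae and Wolf \cite{CW} proved regularity when $u^3\in L^\sigma_t(L^s_x)$ with $\frac2\sigma+\frac3s<1$. Wang, Wu and Zhang reached equality with a Lorentz norm in time.

\begin{theorem}[\cite{WWZ}]\label{thmWWZ}
Let $3<s<\infty$ and $\frac2\sigma+\frac3s=1$. If $T^*<\infty$, then $u^3\notin L^{\sigma,1}(0,T^*;L^s)$.
\end{theorem}

Together with Nash's estimate for \eqref{third}, these two results give, for $1<q<3$, regularity when $\frac2\beta+\frac3q<3$. On the line \eqref{line} they require the smaller space $L^{\beta,1}_t(L^q_x)$. To our knowledge, the Lebesgue condition on that line was not known to imply regularity for any $\beta>1$. The obstruction is one of summability. The method of \cite{CW,WWZ} controls the energy near a horizontal plane and loses a factor $1+Ca_k$ at the $k$-th dyadic scale. It therefore needs $\sum a_k<\infty$, whereas the Lebesgue condition gives only $\sum a_k^\beta<\infty$.

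Our strategy has a parallel in the work of Xu and Zhang \cite{XZ} on large time decay for the system with only horizontal viscosity. They showed that $u^\h$ behaves like a two dimensional flow, while $u^3$ does better, thanks to the form of its equation and to the relation $\p_3u^3=-\dive_\h u^\h$. The gain for $u^3$ then closes their continuity argument for the whole field. We use a similar separation at small scales near a singular time. In thin horizontal boxes, the energy and the dissipation of $u^3$ turn out to be small even when those of $u^\h$ are very large. We then read the divergence free condition in the opposite direction. The gradient of $u^3$ determines $\dive_\h u^\h$, and it is also the only source of $\curl_\h u^\h$.

This argument needs a preliminary bound on the size of $u^\h$. Our first result provides one: the scaled local energy grows at most like a power of the logarithm of the scale.

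\begin{theorem}\label{thmA}
Let $\frac65\le q\le2$, let $\beta$ be given by \eqref{line}, and assume $T^*<\infty$. For every sufficiently large integer $n$ the following holds. If
\begin{equation}\label{hypA}
\int_0^{T^*-4^{-3n}}\|\p_3p(t)\|_{L^q}^\beta\,dt\le n,
\end{equation}
then for all integers $0\le k\le2n$ and all $t$ with $T^*-4^{-k}n^{-64}\le t\le T^*-4^{-3n}$,
\begin{equation}\label{conA}
\sup_{x\in\R^3}\,2^k\int_{B(x,2^{-k})}|u(t,y)|^2\,dy\le n^{56}.
\end{equation}
\end{theorem}

Our main result is the critical criterion, in a quantitative form.

\begin{theorem}\label{thmB}
Let $\frac65\le q\le2$ and let $\beta$ be given by \eqref{line}.
\begin{itemize}
\item[(1)] (blow-up rate) If $T^*<\infty$, then for all $t<T^*$ close enough to $T^*$,
\begin{equation}\label{rate}
\int_0^t\|\p_3p(s)\|_{L^q}^\beta\,ds\ge\frac{|\log(T^*-t)|}{\bigl(\log|\log(T^*-t)|\bigr)^{101}}.
\end{equation}
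\item[(2)] (regularity criterion) Let $0<T<\infty$. If a Leray-Hopf solution with datum $u_0\in H^1$ satisfies $\p_3p\in L^\beta(0,T;L^q)$, then $T^*>T$, and this solution is smooth on $(0,T]\times\R^3$.
\end{itemize}
\end{theorem}

\begin{rmk}
\begin{itemize}
\item[(1)] Here $\frac43\le\beta\le4$. The theorem covers, for instance, $\p_3p\in L^{\frac53}_{t,x}$ and $\p_3p\in L^2_t(L^{\frac32}_x)$. By rotation, $\p_3$ may be replaced by the derivative in any fixed direction.

\item[(2)] At the self-similar rate, the integral in \eqref{rate} would be comparable to $|\log(T^*-t)|$. So only a power of the double logarithm is lost. The numerical exponents have not been optimized.

\item[(3)] We do not treat the rest of the line \eqref{line}, that is, $q<\frac65$ or $q>2$. The restriction is essential in Lemma \ref{lemw}, where $\p_3p$ is paired with the energy space. Nor do we obtain the Prodi-Serrin criterion for $u^3$ alone, since $\p_3p$ is used again in Lemmas \ref{lemmono} and \ref{lemw}.

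\item[(4)] Testing the pressure equation to obtain local energy bounds goes back to Seregin and \v{S}ver\'ak \cite{SS}, who used radial functions. The one dimensional backward heat kernel is taken from \cite{CW}, and the $L^1$ estimate of the vorticity from Constantin \cite{Con}. The recovery of $u^\h$ from $\curl_\h u^\h$ and $\p_3u^3$ is as in \cite{CZ}. The new ingredients are the non-radial monotonicity formula of Lemma \ref{lemmono} and the decay estimate of Proposition \ref{propdecay}, which is linear in the size of $u$.
\end{itemize}
\end{rmk}

\noindent{\bf Notations:} We write $x=(x_\h,x_3)$, $\na_\h=(\p_1,\p_2)$ and $\omega=\curl u$, so that $\omega^3=\curl_\h u^\h$. The exponent conjugate to $q$ is $q'$. The letters $C,c$ denote positive constants depending only on $q$, while $C_u$ may also depend on the solution. We write $a\lesssim b$ for $a\le Cb$. From now on $T^*<\infty$, and \emph{time is translated so that the singular time is $0$}. Thus $u$ is defined on $[-T^*,0)$. Finally, $I_r=[-4r^2,-r^2]$.

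\section{The logarithmic bound for the local energy}

In this section we prove Theorem \ref{thmA}. Let $\varphi(x)=e^{-|x|^2}$ and set
\[
\cE(t,x,L)=\frac1L\int_{\R^3}|u(t,y)|^2\varphi\Bigl(\frac{y-x}L\Bigr)dy,\qquad
m(t,L)=\sup_x\cE(t,x,L),\qquad m_*(t,L)=\sup_{0<L'\le L}m(t,L').
\]
These quantities are scaling invariant. They are finite because $u(t)$ is bounded. We also set
\[
g(t)=\|\p_3p(t)\|_{L^q}^\beta+\|u^3(t)\|_{L^4}^8,\qquad G(t,L)=\bigl(1+L^2g(t)\bigr)^{\frac34}.
\]
Fix $k_0$ with $4^{-k_0}<T^*$. For $k>k_0$ let
\[
a_k=\|\p_3p\|_{L^\beta(I_{2^{-k}};L^q)},\qquad c_k=\|u^3\|_{L^8(I_{2^{-k}};L^4)}.
\]

We use three lemmas, which are proved at the end of the section. The first one controls $u^3$.

\begin{lemma}\label{lemu3}
For every $N>k_0$, one has $\sum_{k_0<k\le N}c_k^\beta\le C_u+C\sum_{k_0<k\le N}a_k^\beta$.
\end{lemma}

The second one compares different scales at a fixed time. It is essential that the coefficient of $m(t,L)$ is exactly one.

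\begin{lemma}\label{lemmono}
For all $t\in(-T^*,0)$ and $L>0$,
\[
m_*(t,L)\le m(t,L)+C\bigl(G(t,L)+\sqrt{G(t,L)\,m(t,L)}\bigr).
\]
\end{lemma}

The third one compares different times at a fixed scale.

\begin{lemma}\label{lemtime}
Let $J=[t_0,t_1]\subset(-T^*,0)$, and assume that $\delta=L^{-2}\int_J(1+m_*(t,L))\,dt\le1$. Then
\[
m(t_1,L)\le m(t_0,L)+C\sqrt\delta\,\sup_{t\in J}m(t,L).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $\bar t=-4^{-3n}$, $\kappa=n^{64}$, $M=n^{56}$ and $L_k=2^{-k}$. Since $\frac8\beta\le6$, assumption \eqref{hypA} and Lemma \ref{lemu3} give
\begin{equation}\label{intg}
\int_{-4^{-k_0}}^{\bar t}g(t)\,dt\le C_un^6.
\end{equation}
Hence for $0\le k\le2n$ we can choose $t_k\in[-2L_k^2/\kappa,-L_k^2/\kappa]$ with $L_k^2g(t_k)\le C_un^6\kappa$. For large $n$ these times increase with $k$ and lie in $(-4^{-k_0},\bar t\,)$. By this choice, and by \eqref{intg} and H\"older's inequality,
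\begin{equation}\label{Gbounds}
G(t_k,L_k)\le C_un^{\frac{105}2},\qquad
L_k^{-2}\int_{t_k}^{\bar t}G(t,L_k)\,dt\le C_u\bigl(\kappa^{-1}+n^{\frac92}\kappa^{-\frac14}\bigr)\le C_un^{-8}.
\end{equation}

We claim that, for $0\le k\le2n$,
\begin{equation}\label{claim}
m(t,L_k)\le M_k:=\frac M6\Bigl(1+\frac k{2n}\Bigr)\qquad\text{for all }t\in[t_k,\bar t\,].
\end{equation}
For $k=0$ this follows from $m(t,1)\le\|u_0\|_{L^2}^2$. Assume \eqref{claim} for some $k<2n$. Lemma \ref{lemmono} and \eqref{Gbounds} yield
\[
m(t_k,L_{k+1})\le M_k+C_un^{\frac{217}4}.
\]
On $[t_k,\bar t\,]$ we have $m(t,L_{k+1})\le2m(t,L_k)\le M$. On the same interval, Lemma \ref{lemmono} gives $m_*(t,L_{k+1})\lesssim M+G(t,L_k)$. So Lemma \ref{lemtime} applies at scale $L_{k+1}$ on $[t_k,t]$, with $\delta\le C_u(M/\kappa+n^{-8})\le C_un^{-8}$. We obtain, for $t\in[t_k,\bar t\,]$ and large $n$,
\[
m(t,L_{k+1})\le M_k+C_un^{\frac{217}4}+C_un^{52}\le M_k+\frac{n^{55}}{12}=M_{k+1}.
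\]
This proves \eqref{claim}. Since $\varphi\ge e^{-1}$ on the unit ball and $M_k\le M/3$, the bound \eqref{conA} follows.
\end{proof}

It remains to prove the three lemmas.

\begin{proof}[Proof of Lemma \ref{lemu3}]
Let $t_0=-4^{-k_0}$. Duhamel's formula for \eqref{third} and Lemma \ref{Anash} give
\[
\|u^3(t)\|_{L^4}\le\|u^3(t_0)\|_{L^4}+C\int_{t_0}^t(t-s)^{-\gamma}\|\p_3p(s)\|_{L^q}\,ds,\qquad
\gamma=\frac32\Bigl(\frac1q-\frac14\Bigr)=\frac98-\frac1\beta\in(0,1).
\]
Let $t\in I_{2^{-k}}$. For $j\le k-2$ and $s\in I_{2^{-j}}$ we have $t-s\ge\frac344^{-j}$. By H\"older's inequality, the interval $I_{2^{-j}}$ therefore contributes at most $C2^{j/4}a_j$ to the integral. For $j=k-1$ and $j=k$, the Hardy-Littlewood-Sobolev inequality bounds the contribution in $L^8(I_{2^{-k}})$ by $Ca_j$. Thus
\[
c_k\le C_u2^{-\frac k4}+C\sum_{k_0<j\le k}2^{-\frac{k-j}4}a_j,
\]
and Young's inequality for series gives the result.
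\end{proof}

\begin{proof}[Proof of Lemma \ref{lemmono}]
We omit $t$ and first take $x=0$, $L=1$. Then
\[
-\p_L\cE(0,L)\big|_{L=1}=\int(1-2|y|^2)\varphi\,|u|^2\,dy.
\]
We introduce the function
\[
\psi=-\tfrac14\p_3^2\varphi=\tfrac12(1-2y_3^2)\varphi.
\]
Since $\psi$ is a vertical derivative, testing $-\Delta p=\sum\p_i\p_j(u^iu^j)$ with it involves only $\p_3p$:
\begin{equation}\label{virial}
\int\na^2\psi:u\otimes u\,dy=-\int p\,\Delta\psi\,dy=-\frac14\int\p_3p\;\p_3\Delta\varphi\,dy.
\end{equation}
Let $\mathsf A=(1-2|y|^2)\varphi\,{\rm Id}+\na^2\psi$. We have $\na_\h^2\psi=(1-2y_3^2)\varphi\,(2y_\h\otimes y_\h-{\rm Id})$. Hence the horizontal block of $\mathsf A$ is nonpositive: for $\xi\in\R^2$,
\[
\sum_{i,j=1}^2\mathsf A_{ij}\xi_i\xi_j=-2\varphi\bigl(|y_\h|^2|\xi|^2-(y_\h\cdot\xi)^2+2y_3^2(y_\h\cdot\xi)^2\bigr)\le0.
\]
Every other entry of $\mathsf A$ multiplies $u^3$, so $\mathsf A:u\otimes u\le C(1+|y|^4)\varphi\,|u^3||u|$. We now use \eqref{virial}, and apply H\"older's inequality on unit cubes, to get
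\[
-\p_L\cE(0,L)\big|_{L=1}=\int\mathsf A:u\otimes u\,dy+\frac14\int\p_3p\;\p_3\Delta\varphi\,dy
\lesssim\|u^3\|_{L^4}\,m(1)^{\frac12}+\|\p_3p\|_{L^q}.
\]
By translation and \eqref{scaling}, for all $x$ and $L$,
\begin{equation}\label{mono}
-L\p_L\cE(x,L)\le C\bigl(L^{\frac14}\|u^3\|_{L^4}\,m(L)^{\frac12}+L^{\frac2\beta}\|\p_3p\|_{L^q}\bigr).
\end{equation}
Since $\frac1\beta\le\frac34$, we have $L^{\frac2\beta}\|\p_3p\|_{L^q}\le G$ and $L^{\frac14}\|u^3\|_{L^4}\le G^{\frac12}$. Integrate \eqref{mono} against $dL/L$ from $L'$ to $L$, and take the supremum over $x$ and $L'\le L$. This gives $m_*\le m+CG+C\sqrt{Gm_*}$. Solving this quadratic inequality in $\sqrt{m_*}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemtime}]
By scaling, take $L=1$ and write $m=m(t,1)$. Put $\varphi_x=\varphi(\cdot-x)$, $\bar m=\sup_Jm$ and $\mathcal D=\sup_x\int_J\!\int|\na u|^2\varphi_x$. The local energy identity reads
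\begin{equation}\label{locen}
\frac d{dt}\int|u|^2\varphi_x+2\int|\na u|^2\varphi_x=\int|u|^2(\Delta\varphi_x+u\cdot\na\varphi_x)-2\int\varphi_x\,u\cdot\na p.
\end{equation}
Take a partition of unity $\chi_z=\chi(\cdot-z)$, $z\in\mathbb Z^3$, with $\chi$ smooth and supported in $B(0,2)$. Write $p=p_z+\pi_z$, where $p_z$ is the pressure generated by $u\otimes u\,{\bf 1}_{B(z,3)}$. The Calder\'on-Zygmund theorem and the decay of the kernel give
\[
\|p_z\|_{L^2}\lesssim\|u\|_{L^4(B(z,3))}^2,\qquad\|\na\pi_z\|_{L^\infty(B(z,2))}\lesssim m.
\]
Moreover,
\[
\int\varphi_x\chi_z\,u\cdot\na p=-\int p_z\,u\cdot\na(\varphi_x\chi_z)+\int\varphi_x\chi_z\,u\cdot\na\pi_z.
\]
Summing over $z$ with the Gaussian weights, we bound the integral over $J$ of the right-hand side of \eqref{locen} by
\[
C\sup_z\int_J\bigl(m+m^{\frac32}+m^{\frac12}\|u\|_{L^4(B(z,3))}^2\bigr)dt.
\]
The first two terms contribute at most $C\delta\bar m$. For the third, Lemma \ref{Asob} applied to a cut-off of $u$ gives
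\[
\|u\|_{L^4(B(z,3))}^2\lesssim m_*(t,1)^{\frac12}\|u\|_{H^1(B(z,4))}.
\]
By the Cauchy-Schwarz inequality in time, we conclude that for every $x$,
\[
\cE(t_1,x,1)+2\int_J\!\int|\na u|^2\varphi_x\le m(t_0,1)+C\sqrt\delta\bigl(\bar m+\sqrt{\bar m\mathcal D}\bigr).
\]
Taking the supremum of the second term on the left gives $\mathcal D\lesssim\bar m$. Inserting this bound on the right proves the lemma.
\end{proof}

\section{The blow-up rate of $\p_3p$}

In this section we prove Theorem \ref{thmB}. The first three subsections concern a strong solution on $[-4,0)$ that satisfies
\begin{equation}\label{small}
\|\p_3p\|_{L^\beta(W;L^q)}+\|u^3\|_{L^8(W;L^4)}\le\e,
\end{equation}
where
\[
\e=\ell^{-20},\qquad W=[-4,-4^{-D}],\qquad D=\lfloor\ell^2\rfloor,
\]
and $\ell$ is larger than a constant depending only on $q$.

For $0<r\le L\le\infty$ we use the flat boxes $\Omega(r,L)=\{|x_\h|<L,\ |x_3|<r\}$. For an interval $I\subset I_r$ we set
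\[
\cN(f;I,r,L)=\frac1r\sup_{y\in\R^3}\Bigl(\sup_{t\in I}\int_{y+\Omega(r,L)}|f|^2+\int_I\int_{y+\Omega(r,L)}|\na f|^2\Bigr).
\]
Fix $\zeta\in C_c^\infty(\{|x_\h|<2\})$ with $0\le\zeta\le1$ and $\zeta=1$ on the unit disc. For $t<0$ let
\[
\Phi=\Phi_{y,L}(t,x)=(4\pi|t|)^{-\frac12}e^{-\frac{(x_3-y_3)^2}{4|t|}}\,\zeta\Bigl(\frac{x_\h-y_\h}L\Bigr),
\]
where the last factor is $1$ if $L=\infty$. Note that $(\p_t+\Delta)\Phi=\Delta_\h\Phi$. For $t\in I_r$ we have
\begin{gather}
\Phi\ge c/r\quad\text{on }y+\Omega(r,L),\label{W1}\\
\Phi+r|\p_3\Phi|+L|\na_\h\Phi|+L^2|\Delta_\h\Phi|\le\frac Cr\,e^{-\frac{(x_3-y_3)^2}{32r^2}}\,{\bf 1}_{|x_\h-y_\h|\le2L}.\label{W2}
\end{gather}
By \eqref{W2}, the integral of a nonnegative function against any of these four weights is at most $C/r$ times the supremum of its integrals over the translates of $\Omega(r,L)$. We shall use this fact repeatedly.

For a compact interval $J\subset(-\infty,0)$ we define
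\[
\cX(f;J,L)=\sup_y\Bigl(\sup_{t\in J}\int|f|^2\Phi_{y,L}+\int_J\!\int|\na f|^2\Phi_{y,L}\Bigr).
\]
Both $\cN$ and $\cX$ are invariant under \eqref{scaling}. By \eqref{W1},
\begin{equation}\label{NX}
\cN(f;J\cap I_r,r,L)\lesssim\cX(f;J,L).
\end{equation}

\subsection{The energy estimate in flat boxes}
Only $u^3$ carries energy across the horizontal faces of a box, and the lateral faces are far away. The next lemma quantifies both facts.

\begin{lemma}\label{lemflux}
Let $r\le L<\infty$, $I=[t_1,t_2]\subset I_r\cap W$ and $Y=\cN(u;I,r,L)$. Then for every $\Phi=\Phi_{y,L}$,
\[
\int|u|^2\Phi\Big|_{t=t_2}+2\int_I\!\int|\na u|^2\Phi\le\int|u|^2\Phi\Big|_{t=t_1}+C\log\Bigl(\frac{2L}r\Bigr)\Bigl(\e Y+\frac rLY^{\frac32}\Bigr)+C\frac{r^2}{L^2}Y.
\]
\end{lemma}

\begin{proof}
By scaling and translation, take $r=1$ and $y=0$. Write $p=p_1+p_2$, where $p_1$ is generated by $u\otimes u\,{\bf 1}_{|x_\h|<3L}$. Then
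\begin{equation}\label{flux}
\frac d{dt}\int|u|^2\Phi+2\int|\na u|^2\Phi=\int|u|^2\Delta_\h\Phi+\int(|u|^2+2p_1)\bigl(u^3\p_3\Phi+u^\h\cdot\na_\h\Phi\bigr)-2\int\Phi\,u\cdot\na p_2.
\end{equation}
The first term on the right contributes at most $CL^{-2}Y$.

Let $Z_j=\{|x_\h|<3L,\ j\le x_3<j+1\}$. If $d=|i-j|\ge2$ and $x\in Z_i$, then $\int_{Z_j}|x-x'|^{-3}dx'\lesssim\min(d^{-1},L^2d^{-3})$. We use Schur's test for such pairs and the Calder\'on-Zygmund theorem for $d\le1$. For $s\in\{\frac43,\frac32\}$ this gives
\[
\|p_1\|_{L^s(Z_i)}\lesssim\sum_j\min\Bigl(\frac1{1+|i-j|},\frac{L^2}{(1+|i-j|)^3}\Bigr)\|u\|_{L^{2s}(Z_j)}^2.
\]
The coefficients sum to at most $C\log(2L)$. By Lemma \ref{Abox}, the norms of $u$ in $L^{\frac{16}7}(I;L^{\frac83}(Z_j))$ and in $L^3(I\times Z_j)$ are at most $CY^{\frac12}$. Consequently
\[
\bigl\||u|^2+2p_1\bigr\|_{L^{\frac87}(I;L^{\frac43}(Z_i))}+\bigl\||u|^2+2p_1\bigr\|_{L^{\frac32}(I\times Z_i)}\lesssim\log(2L)\,Y.
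\]
We pair the first norm with $u^3\in L^8_t(L^4_x)$ and the second with $u^\h\in L^3_{t,x}$. In view of \eqref{W2}, the middle term of \eqref{flux} contributes at most $C\log(2L)(\e Y+L^{-1}Y^{\frac32})$.

Finally, the integral of $|u|^2$ over any cube of side $L$ is at most $CLY$. Hence, for $|x_\h|\le2L$,
\[
|\na p_2(x)|\lesssim\int_{|x_\h'|\ge3L}\frac{|u(x')|^2}{|x-x'|^4}\,dx'\lesssim L^{-3}Y.
\]
Since $\int\Phi|u|\lesssim LY^{\frac12}$, the last term of \eqref{flux} contributes at most $CL^{-2}Y^{\frac32}$.
\end{proof}

\subsection{The estimate of $u^3$}
The following bounds for the third component do not involve the size of $u^\h$.

\begin{lemma}\label{lemw}
On $J_0=[-1,-4^{-D}]$ one can write $u^3=w_1+w_2$, where $(\p_t+u\cdot\na-\Delta)w_2=0$ and
\[
\cX(w_1;J_0,\infty)\lesssim\e^2\ell^4,\qquad\|w_2\|_{L^\infty(J_0\times\R^3)}\lesssim\e.
\]
\end{lemma}

\begin{proof}
By \eqref{small} there is $t_*\in[-4,-2]$ with $\|u^3(t_*)\|_{L^4}\le\e$. Let $w_2$ solve the homogeneous equation with $w_2(t_*)=u^3(t_*)$. Its bound follows from Lemma \ref{Anash}.

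The function $w_1=u^3-w_2$ vanishes at $t_*$ and solves \eqref{third} with the same drift $u$. For $\Phi=\Phi_{y,\infty}$ the horizontal drift drops out, and
\[
\frac d{dt}\int w_1^2\Phi+2\int|\na w_1|^2\Phi=\int u^3w_1^2\,\p_3\Phi-2\int\p_3p\;w_1\Phi.
\]
Let $X=\cX(w_1;[t_*,-4^{-D}],\infty)$, which is finite. We have $2\le q'\le6$ and $\frac2{\beta'}+\frac3{q'}=2$. So on each interval $I_r\cap[t_*,-4^{-D}]$, Lemma \ref{Abox} and \eqref{NX} bound $w_1$ by $CrX^{\frac12}$ in both $L^{\frac{16}7}_t(L^{\frac83}_x)$ and $L^{\beta'}_t(L^{q'}_x)$, on every translate of $\Omega(r,\infty)$. By \eqref{small} and \eqref{W2}, such an interval contributes at most $C\e(X+X^{\frac12})$ to the integral of the right-hand side.

The $D+1$ intervals with $r=1,\frac12,\dots,2^{-D}$ cover $W$. Hence $X\lesssim\ell^2\e(X+X^{\frac12})$. Since $\ell^2\e=\ell^{-18}$ is small, $X\lesssim\e^2\ell^4$.
\end{proof}

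\subsection{The decay of the energy in flat boxes}
We say that $\cP(r,K)$ holds if
\[
\sup_{y\in\R^3}\frac1r\int_{y+\Omega(r,Kr)}|u(-r^2,x)|^2\,dx\le\e K^2.
\]

\begin{prop}\label{propdecay}
Let $\ell^8\le K\le e^{60\ell}$ and $0<r\le1/K$, and assume that $\rho=\e r/K\ge2^{-D}$. Then $\cP(r,K)$ implies $\cP(\rho,\ell^{-2}K)$.
\end{prop}

\begin{proof}
We rescale so that $r=1$ and $\rho=\e/K$. The bounds \eqref{small} and the bound on $w_1$ are unchanged. Since $r\le1/K$ before rescaling, we now have $|w_2|\lesssim\e/K$. Put
\[
S=\e K^2\ge\ell^{-4},\qquad J=[-1,-\rho^2].
\]
The interval $J$ is covered by at most $C\ell$ intervals $I_\mu$, with $\mu\le\frac12$ dyadic, and $\log(2K/\mu)\lesssim\ell$ for each of them. In Steps 1--3, $\Phi=\Phi_{y,K}$, and sums over $\mu$ refer to this covering.

\smallskip
\noindent{\bf Step 1. The estimate of the energy.}

Let $X(t)=\cX(u;[-1,t],K)$. This function is continuous on $J$, and $X(-1)\lesssim S$ by $\cP(1,K)$ and \eqref{W2}. Summing Lemma \ref{lemflux} over $\mu$ and using \eqref{NX}, we find
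\[
X\le CS+C\bigl(\e\ell^2+K^{-2}+\ell K^{-1}X^{\frac12}\bigr)X.
\]
We have $\ell K^{-1}S^{\frac12}=\ell^{-9}$. So for large $\ell$, a continuity argument gives
\begin{equation}\label{S1}
\cX(u;J,K)\lesssim S.
\end{equation}
In particular, on every translate $\Omega$ of $\Omega(\mu,K)$,
\begin{equation}\label{S1b}
\int_{I_\mu\cap J}\int_\Omega|\na u|^2\lesssim\mu S,\qquad\int_{I_\mu\cap J}\int_\Omega|u|^2\lesssim\mu^3S.
\end{equation}

\smallskip
\noindent{\bf Step 2. The estimate of the third component.}

We have $\int w_2^2\Phi\lesssim K^2\|w_2\|_{L^\infty}^2\lesssim\e^2$ at all times in $J$. The energy identity for $w_2$ gives
\[
\int_J\!\int|\na w_2|^2\Phi\lesssim\frac{\e^2}{K^2}\Bigl(K^2+\int_J\!\int|u||\na\Phi|\Bigr).
\]
By \eqref{W2} and \eqref{S1b}, the last integral is at most $C\sum_\mu\mu^{-2}(\mu^3S)^{\frac12}(\mu^3K^2)^{\frac12}\lesssim KS^{\frac12}\le K^2$. Together with Lemma \ref{lemw}, this yields
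\begin{equation}\label{S2}
\cX(u^3;J,K)\lesssim\e^2\ell^4.
\end{equation}

\smallskip
\noindent{\bf Step 3. The estimate of the vertical vorticity.}

We have $(\p_t+u\cdot\na-\Delta)\omega^3=\omega\cdot\na u^3$. Let $f=(|\omega^3|-K)_+$. By convexity,
\[
(\p_t+u\cdot\na-\Delta)f\le|\omega||\na u^3|
\]
in the sense of distributions. Let $t\in I_\rho$. We test this inequality with $\Phi$ on $[t_1,t]$ and average over $t_1\in[-1,-\frac14]$. This gives
\[
\int f\Phi\Big|_t\lesssim\int_J\!\int f(\Phi+|\Delta_\h\Phi|)+\int_J\!\int|\omega||\na u^3|\Phi+\int_J\!\int f|u^3||\p_3\Phi|+\int_J\!\int f|u^\h||\na_\h\Phi|.
\]
We use $f\le|\omega|^2/K$ in the first integral and $f\le|\omega|$ in the last two. By \eqref{W2} and \eqref{S1}--\eqref{S2}, the four integrals are bounded, up to a constant, respectively by
\[
\frac SK\Bigl(1+\frac\ell{K^2}\Bigr),\qquad\e\ell^2S^{\frac12},\qquad\sum_\mu\frac{(\mu S)^{\frac12}(\mu^3\e^2\ell^4)^{\frac12}}{\mu^2}\lesssim\e\ell^3S^{\frac12},\qquad\sum_\mu\frac{(\mu S)^{\frac12}(\mu^3S)^{\frac12}}{K\mu}\lesssim\frac SK.
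\]
Now $S/K=(\e S)^{\frac12}$ and $\e\ell^3\le\e^{\frac12}$. Therefore, by \eqref{W1},
\begin{equation}\label{S3}
\sup_{t\in I_\rho}\sup_y\frac1\rho\int_{y+\Omega(\rho,K)}f(t,x)\,dx\lesssim(\e S)^{\frac12}.
\end{equation}

\smallskip
\noindent{\bf Step 4. The estimate of the horizontal components.}

Set
\[
K'=\ell^{-2}K,\qquad L'=K'\rho=\ell^{-22},\qquad\Lambda=\ell^4L'=\ell^{-18},\qquad\lambda=\ell^{-4}\rho.
\]
For a fixed $y$, write
\[
[F]=\rho^{-3}\int_{I_\rho}\int_{y+\Omega(\rho,L')}|F|^2,\qquad\overline F(x)=\frac1\lambda\int_0^\lambda F(x_\h,x_3+s)\,ds.
\]
Split $\omega^3=\omega^\flat+\omega^\sharp$, with $|\omega^\flat|\le K$ and $|\omega^\sharp|=f$. We apply Lemma \ref{Adivcurl} to $\overline{u^\h}$ on each horizontal plane, and use $\dive_\h u^\h=-\p_3u^3$. With convolutions taken in $x_\h$, we obtain
\[
u^\h=\bigl(u^\h-\theta_\lambda*\overline{u^\h}\bigr)+\theta_\Lambda*\overline{u^\h}-\cK*\overline{\p_3u^3}+\cK^\perp*\overline{\omega^\flat}+\cK^\perp*\overline{\omega^\sharp}.
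\]
On $y+\Omega(\rho,L')$, all terms depend only on values in $y+\Omega(2\rho,2\Lambda)$. This set is covered by a bounded number of translates of $\Omega(\rho,K)$, so \eqref{NX} and \eqref{S1}--\eqref{S3} apply on it.

The first term is controlled by the dissipation. For the second we use $|\theta_\Lambda*F|^2\lesssim\Lambda^{-2}\int_{|x_\h-y_\h|<2\Lambda}|F|^2dx_\h$. This gives
\[
\bigl[u^\h-\theta_\lambda*\overline{u^\h}\bigr]\lesssim\frac{\lambda^2}{\rho^2}S=\ell^{-8}S,\qquad
\bigl[\theta_\Lambda*\overline{u^\h}\bigr]\lesssim\frac{L'^2}{\Lambda^2}S=\ell^{-8}S.
\]
For the next two terms we use $\|\cK\|_{L^1}\lesssim\Lambda$ and $\Lambda/\rho=\ell^2K$:
\[
\bigl[\cK*\overline{\p_3u^3}\bigr]\lesssim\frac{\Lambda^2}{\rho^2}\,\e^2\ell^4=\ell^{-12}S,\qquad
\bigl[\cK^\perp*\overline{\omega^\flat}\bigr]\lesssim K^2\Lambda^2L'^2=\ell^{-60}S.
\]
For the last term we use $\|\cK\|_{L^2}^2\lesssim\log(2\Lambda/\lambda)\lesssim\ell$. By \eqref{S3}, the $L^1$ norm of $\overline{\omega^\sharp}$ on each relevant horizontal disc is at most $C(\rho/\lambda)(\e S)^{\frac12}$. Young's inequality then gives
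\[
\bigl[\cK^\perp*\overline{\omega^\sharp}\bigr]\lesssim\ell\,\frac{\rho^2}{\lambda^2}\,\e S=\ell^{-11}S.
\]
Finally, $[u^3]\lesssim\e^2\ell^4\le\ell^{-32}S$ by \eqref{S2}. Altogether, uniformly in $y$,
\begin{equation}\label{S4}
[u]\lesssim\ell^{-8}S.
\end{equation}

\smallskip
\noindent{\bf Step 5. The estimate at time $-\rho^2$.}

We apply Lemma \ref{lemflux} with $(r,L)=(\rho,L')$ and $t_2=-\rho^2$, and average over $t_1\in I_\rho$. Here $Y\lesssim S$, by \eqref{S1} and $L'\le K$. Using \eqref{W1}, \eqref{W2} and \eqref{S4}, we get
\[
\frac1\rho\int_{y+\Omega(\rho,L')}|u(-\rho^2)|^2\lesssim\Bigl(\ell^{-8}+\ell\e+\ell\,\frac{S^{\frac12}}{K'}+\frac1{K'^2}\Bigr)S\lesssim\ell^{-7}S,
\]
because $S^{\frac12}/K'=\ell^{-8}$ and $K'\ge\ell^6$. For large $\ell$ this is at most $\ell^{-4}S=\e K'^2$, which is $\cP(\rho,K')$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
We now combine Theorem \ref{thmA} with Proposition \ref{propdecay}.

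\begin{proof}[Proof of Theorem \ref{thmB}]
We show that for all large integers $n$,
\begin{equation}\label{goal}
\int_{-T^*}^{-4^{-3n}}\|\p_3p(t)\|_{L^q}^\beta\,dt>n(\log n)^{-100}.
\end{equation}
Suppose that \eqref{goal} fails for some large $n$. Let $\ell=\log n$, and define $\e$ and $D$ as in \eqref{small}.

\smallskip
\noindent{\bf Step 1. The choice of a range of scales.}

By Lemma \ref{lemu3}, $\sum_{k_0<j\le3n}(a_j^\beta+c_j^\beta)\le C_un\ell^{-100}$. The interval $[n,2n]$ contains at least $n/(3\ell^2)$ disjoint blocks of $D+1$ consecutive integers. On one of them, say $\{k,\dots,k+D\}$, we therefore have
\[
\sum_{j=k}^{k+D}(a_j^\beta+c_j^\beta)\le C_u\ell^{-98}.
\]
We replace $u$ by $2^{-k}u(4^{-k}t,2^{-k}x)$. Since $\beta\le4$, the left-hand side of \eqref{small} is then at most $C_u\ell^{-98/4}$. So \eqref{small} holds when $n$ is large.

\smallskip
\noindent{\bf Step 2. The initial bound.}

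Assumption \eqref{hypA} is satisfied. For the rescaled solution, Theorem \ref{thmA} gives
\[
\sup_x\int_{B(x,1)}|u(-n^{-120},y)|^2\,dy\le n^{56}.
\]
Let $K_0=n^{60}=e^{60\ell}$ and $r_0=1/K_0$. The box $\Omega(r_0,1)$ is covered by a bounded number of unit balls, and $Cn^{56}/r_0=Cn^{116}\le\e K_0^2$. Hence $\cP(r_0,K_0)$ holds.

\smallskip
\noindent{\bf Step 3. The iteration.}

Define $K_{j+1}=\ell^{-2}K_j$ and $r_{j+1}=\e r_j/K_j$. Let $N$ be the first index with $K_N<\ell^8$. Then $N\le1+30\ell/\log\ell$, and $r_jK_j\le1$ for all $j\le N$. Moreover, for large $n$,
\[
\log(1/r_N)\le61\ell(N+1)\lesssim\ell^2/\log\ell,\qquad\text{so that}\qquad r_N\ge2^{-D}.
\]
We may thus apply Proposition \ref{propdecay} $N$ times, and we obtain $\cP(r_N,K_N)$. In particular,
\[
\sup_x\frac1{r_N}\int_{B(x,r_N)}|u(-r_N^2,y)|^2\,dy\le\e K_N^2\le\ell^{-4}.
\]
For large $n$, Lemma \ref{Aeps} shows that $u$ stays bounded as $t\uparrow0$. This contradicts the fact that $0$ is the singular time, and \eqref{goal} is proved.

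\smallskip
\noindent{\bf Step 4. Conclusion.}

Given $t<0$ close to $0$, choose $n$ with $-4^{-3n}\le t<-4^{-3(n+1)}$. Then $n\le\bigl|\log|t|\bigr|\le5n$, and \eqref{goal} implies \eqref{rate}. This proves part (1).

For part (2), return to the original time variable. By weak-strong uniqueness, the Leray-Hopf solution coincides with $u$ on $[0,\min(T,T^*))$. If $T^*\le T$, then \eqref{rate} contradicts $\p_3p\in L^\beta(0,T;L^q)$. Hence $T^*>T$.
\end{proof}

\appendix
\section{Tool box}

We gather here the standard facts used above. The first is Nash's estimate \cite{Nash}; see also \cite{CL}.

\begin{lemma}\label{Anash}
Let $u$ be smooth, bounded and divergence free, and let $w$ be the bounded solution of $(\p_t+u\cdot\na-\Delta)w=0$ with a given smooth, decaying datum at time $s$. Then for $1\le s_1\le s_2\le\infty$ and $t>s$,
\[
\|w(t)\|_{L^{s_2}}\le C(t-s)^{-\frac32(\frac1{s_1}-\frac1{s_2})}\|w(s)\|_{L^{s_1}}.
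\]
The constant is independent of $u$, and equals $1$ if $s_1=s_2$.
\end{lemma}

The second follows from the refined Sobolev inequality $\|f\|_{L^4}^2\lesssim\|f\|_{\dot B^{-1}_{\infty,\infty}}\|\na f\|_{L^2}$ of \cite{GMO}. Indeed, the Morrey norm below dominates $\sup_{t>0}t^{\frac12}\|e^{t\Delta}f\|_{L^\infty}$.

\begin{lemma}\label{Asob}
For $f\in H^1(\R^3)$,
\[
\|f\|_{L^4}^2\lesssim\Bigl(\sup_{x,r}\frac1r\int_{B(x,r)}|f|^2\Bigr)^{\frac12}\|\na f\|_{L^2}.
\]
\end{lemma}

\begin{lemma}\label{Abox}
Let $r\le L\le\infty$, $I\subset I_r$, $2\le s\le6$, $\sigma\ge1$ and $\frac2\sigma+\frac3s\ge\frac32$. Then for every $y$,
\[
\|f\|_{L^\sigma(I;L^s(y+\Omega(r,L)))}\le Cr^{\frac2\sigma+\frac3s-1}\cN(f;I,r,L)^{\frac12},
\]
with $C$ independent of $r$ and $L$.
\end{lemma}

\begin{proof}
Take $r=1$ and let $\alpha=\frac32-\frac3s$. On a unit cube, $\|f\|_{L^s}\lesssim\|f\|_{L^2}^{1-\alpha}\|f\|_{H^1}^\alpha$. We sum over the cubes of a unit grid that meet the box, using $s\ge2$ and H\"older's inequality. Their union is covered by a bounded number of translates of the box. Since $\sigma\alpha\le2$, integration in time gives the claim.
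\end{proof}

Let $\theta\in C_c^\infty(\R^2)$ be radial, nonnegative, supported in the unit disc and of integral one. Set $\theta_\lambda=\lambda^{-2}\theta(\cdot/\lambda)$ and $(a_1,a_2)^\perp=(-a_2,a_1)$.

\begin{lemma}\label{Adivcurl}
For $0<\lambda<\Lambda$ there is a vector field $\cK$ on $\R^2$, supported in $\{|x|\le\Lambda\}$, with $\|\cK\|_{L^1}\lesssim\Lambda$ and $\|\cK\|_{L^2}^2\lesssim\log(2\Lambda/\lambda)$, such that every smooth vector field $V$ on $\R^2$ satisfies
\[
\theta_\lambda*V-\theta_\Lambda*V=\cK*\dive V+\cK^\perp*\curl V.
\]
\end{lemma}

\begin{proof}
Let $\cK(x)=\frac x{2\pi|x|^2}\int_{|y|<|x|}(\theta_\lambda-\theta_\Lambda)\,dy$. It vanishes for $|x|\ge\Lambda$, and $|\cK(x)|\lesssim(\lambda+|x|)^{-1}$. Moreover $\cK=\na\phi$, where $\phi$ is radial, compactly supported, and satisfies $\Delta\phi=\theta_\lambda-\theta_\Lambda$. It suffices to convolve the identity $\Delta V=\na\dive V+\na^\perp\curl V$ with $\phi$.
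\end{proof}

\begin{lemma}\label{Aeps}
There is an absolute constant $\e_*>0$ with the following property. If $u$ is a strong solution of finite energy on $[-r^2,0)$ and $\sup_x\int_{B(x,r)}|u(-r^2)|^2\le\e_*r$, then $\|u(t)\|_{L^\infty}\le C/r$ for $-r^2/2\le t<0$.
\end{lemma}

\begin{proof}
Take $r=1$. We use the a priori estimate for local energy solutions (\cite{LR}; see also \cite[Lemma 2.2]{JS}) on balls whose radius is a large absolute constant. For small $\e_*$ and suitable functions $c_x(t)$, it gives
\[
\sup_x\int_{-1}^0\int_{B(x,1)}\bigl(|u|^3+|p-c_x(t)|^{\frac32}\bigr)\le C\e_*^{\frac32}.
\]
The conclusion follows from the $\e$-regularity theorem of Caffarelli, Kohn and Nirenberg \cite{CKN}, in the form given by Lin \cite{Lin}.
\end{proof}

\end{document}
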